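\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Perm}{\operatorname{Perm}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A Short Proof of the $(1+\epsilon)^n$ Approximation Theorem\\
for the Permanent of a $0,1$ Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gamarnik and Katz proved that the permanent of an $n$ by $n$ $0,1$ matrix can be approximated
deterministically within a factor $(1+\epsilon)^n$, in polynomial time for constant degree expanders
and in time $\exp(O(n^{2/3}\log^3n))$ in general. We give a short, self-contained proof of both
statements. One algorithm, gradient descent on a smooth convex function of column weights, covers both
cases. It runs in time $n^{O(\epsilon^{-1}\log\Delta)}$ on every graph of degree $\Delta$, and expansion
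plays no role. Half a page more gives polynomial time for all graphs, a result obtained recently by Dong
and Jain and by Kudria, Luo and Majid.
\end{abstract}

\section{Introduction}
The permanent of an $n$ by $n$ matrix $A=(a_{ij})$ is the sum
$\Perm(A)=\sum_\sigma\prod_i a_{i\sigma(i)}$ over all permutations $\sigma$. For a $0,1$ matrix it is
the number of perfect matchings of a bipartite graph, and computing it exactly is $\#P$-complete
\cite{Val}.

With randomness the permanent can be approximated to any relative accuracy in polynomial time, by a
theorem of Jerrum, Sinclair and Vigoda \cite{JSV}. Deterministic algorithms are much weaker. Linial,
Samorodnitsky and Wigderson \cite{LSW} obtained the factor $e^n$ by matrix scaling. Gamarnik and Katz
\cite{GK} reached $(1+\epsilon)^n$, in polynomial time for constant degree expanders and in mildly
exponential time for all graphs. They count short augmenting paths to show that, in an expander, a
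weighted sum over all matchings is close to the permanent. They estimate this sum by the algorithm of
Bayati et al.\ \cite{BGKNT}, and they treat other graphs by the recursive decomposition of Jerrum and
Vazirani \cite{JV}.

Two recent papers obtain polynomial time for every non-negative matrix. Both optimize the edge weights in
the sum over all matchings, subject to a bound on the total weight at each node. Dong and Jain \cite{DJ}
prove an entropy inequality, approximate the logarithm of the sum by a polynomial using the location of
its zeros, and make this polynomial convex by Hessian estimates. Kudria, Luo and Majid \cite{KLM}
minimize a non-smooth objective containing an assignment problem, using projected subgradient steps and
correlation decay. Each proves more than we do: the algorithm of \cite{DJ} is strongly polynomial, and
that of \cite{KLM} achieves the factor $e^{o(n)}$.

In this paper we give a simpler proof of the results of \cite{GK}. We put weights on the columns only,
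and then divide each row by its sum. The sum over all matchings of the resulting matrix gives an upper
bound $F$ on $\log\Perm(A)$. This normalization has three effects. First, $F$ is a smooth convex function
on all of $\R^n$. Second, correlation decay turns out to need a bound on the row sums only, so $F$ can be
estimated at every point and no constraints are needed. Third, the equation $\nabla F=0$ shows in two
lines that each column is rarely unmatched, which makes the upper bound nearly tight. The proof consists
of three elementary lemmas and the usual analysis of gradient descent. The only algorithmic result it
quotes is that one can test for a perfect matching in polynomial time.

Several of the ingredients are known. The recursion in Lemma~\ref{lemma:recursion} goes back to Heilmann
and Lieb \cite{HL} and Godsil \cite{God}. Its truncation and the order of its decay rate come from
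\cite{BGKNT}; see \cite{KLM} for unequal weights. Liu and Lu \cite{LL} proved correlation decay under a
one-sided degree bound for independent sets. Lemma~\ref{lemma:recursion}(a) is a correlation inequality
of \cite{HL}. The plan of Lemma~\ref{lemma:tight}, which is to apply this inequality at an optimum and
then integrate over the activity, is that of \cite{DJ,KLM}, and has its origin in work of Csikv\'ari
\cite{Csi}. Descent with estimated marginals is used in \cite{KLM}. Without its first term, $F$ is the
function that defines the capacity in matrix scaling; see Gurvits \cite{Gur}. Our contribution is the
choice of $F$ and the short arguments that it permits.

Section~\ref{section:main} contains the definitions and statements. Section~\ref{section:degree} contains
the complete proof of the theorems of \cite{GK}. Section~\ref{section:general}, which is not needed for
that proof, gives polynomial time for all graphs. Section~\ref{section:conclusions} has some final
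remarks.

\section{Preliminaries and the main result}\label{section:main}
Let $n\ge2$. The graph $\G$ of the matrix $A$ has the rows and the columns as its nodes, and an edge
$(i,j)$ whenever $a_{ij}>0$. The letters $i,k$ always denote rows, and $j,l$ denote columns. Let $\Delta$
be the larger of $2$ and the maximum degree. The graph is an \emph{$\alpha$-expander} if every set $S$ of
at most $n/2$ nodes on one side has at least $(1+\alpha)|S|$ neighbors.

A \emph{$(1+\epsilon)^n$ approximation} is a number $\hat Z$ with
$(1+\epsilon)^{-n}\Perm(A)\le\hat Z\le(1+\epsilon)^n\Perm(A)$. We take $0<\epsilon\le1$, since for larger
$\epsilon$ one can run the algorithm with $\epsilon=1$. We test first for a perfect matching, and so
assume $\Perm(A)>0$.

The following definitions apply to any non-negative matrix with positive permanent. For $t\in\R^n$ put
\[
r_i(t)=\sum_j a_{ij}e^{t_j},\qquad b_{ij}=\frac{a_{ij}e^{t_j}}{r_i(t)},
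\]
so that $\sum_jb_{ij}=1$ for every row. Let $0<\delta\le1/2$. For an induced subgraph $H$ of $\G$ with
$|H|$ nodes, the \emph{partition function} is
\[
Z(H)=\sum_{M}\delta^{|H|-2|M|}\prod_{(i,j)\in M}b_{ij},
\]
where $M$ runs over all matchings of $H$, including the empty one. Thus each unmatched node has weight
$\delta$. Choose a matching of $\G$ with probability proportional to its term in $Z(\G)$. Row $i$ and
column $j$ are then unmatched with probabilities
\begin{equation}\label{eq:pq}
p_i=\delta Z(\G-i)/Z(\G),\qquad q_j=\delta Z(\G-j)/Z(\G).
\end{equation}
Keeping only the empty matching, or letting the rows choose their columns independently, gives
\begin{equation}\label{eq:crude}
\delta^{2n}\le Z(\G)\le(1+\delta^2)^n.
\end{equation}
The function that we minimize is
\begin{equation}\label{eq:F}
F(t,\delta)=\log Z(\G)+\sum_i\log r_i(t)-\sum_jt_j.
\end{equation}

Our goal is the following result, which comprises Theorems 2 and 3 of \cite{GK}.

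\begin{theorem}[Gamarnik and Katz]\label{theorem:GK}
A $(1+\epsilon)^n$ approximation of the permanent of a $0,1$ matrix can be computed deterministically
\begin{itemize}
\item[(a)] in time $\exp(O(\sqrt{\epsilon^{-1}\alpha^{-1}n}\,\log^3n))$ if $\G$ is an $\alpha$-expander,
and in time polynomial in $n$ if moreover $\Delta,\alpha,\epsilon$ are constants;
\item[(b)] in time $\exp(O(\epsilon^{-1/2}n^{2/3}\log^3n))$ for every $\G$.
\end{itemize}
\end{theorem}

Both parts follow at once from a bound that does not mention expansion.

\begin{theorem}\label{theorem:degree}
A $(1+\epsilon)^n$ approximation of the permanent of any $0,1$ matrix can be computed deterministically
in time $n^{O(\epsilon^{-1}\log\Delta)}$.
\end{theorem}

A closer look at the same algorithm gives polynomial time for each fixed $\epsilon$ and all graphs.

\begin{theorem}\label{theorem:general}
The running time in Theorem~\ref{theorem:degree} can be made
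$n^{O(1)}\Delta^{O(\epsilon^{-1}\log(2/\epsilon))}$.
\end{theorem}

\section{Graphs of a given degree}\label{section:degree}
This section proves Theorems~\ref{theorem:degree} and~\ref{theorem:GK}. The three lemmas say that $F$ is
a convex upper bound, that it can be estimated, and that its minimum is close to $\log\Perm(A)$.

\begin{lemma}\label{lemma:F}
Let $A$ be non-negative with positive permanent. Then $F(t,\delta)\ge\log\Perm(A)$, with equality in the
limit $\delta\to0$. The function $F$ is non-decreasing in each $a_{ij}$, is unchanged when a constant is
added to all the $t_j$, and is jointly convex in $(t,\log\delta)$. Its derivatives are
\begin{equation}\label{eq:gradient}
\frac{\partial F}{\partial t_j}=\sum_ip_ib_{ij}-q_j,\qquad
\frac{\partial F}{\partial\log\delta}=2\sum_jq_j.
\end{equation}
\end{lemma}

\begin{proof}
A matching of $\G$ leaves equally many rows and columns unmatched. Multiplying out (\ref{eq:F}) therefore
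gives
\[
e^{F(t,\delta)}=\sum_M\ \prod_{(i,j)\in M}a_{ij}\prod_{i\text{ unmatched}}\delta^2r_i(t)
\prod_{j\text{ unmatched}}e^{-t_j}.
\]
The perfect matchings contribute exactly $\Perm(A)$. The other terms are positive and vanish as
$\delta\to0$. Every term is non-decreasing in $A$ and unchanged by a common shift of the $t_j$. After
expanding the $r_i(t)$, the right side is a positive combination of exponentials of linear functions of
$(t,\log\delta)$, so its logarithm is convex by H\"older's inequality. Finally, the term of $M$ is
proportional to the probability of $M$. Its logarithmic derivative in $t_j$ is
$\sum_{i\text{ unmatched}}b_{ij}-1\{j\text{ unmatched}\}$, and in $\log\delta$ it is twice the number of
unmatched columns. Taking expectations gives (\ref{eq:gradient}).
\end{proof}

For a row $i$ of $H$ let $R_i(H)=Z(H)/Z(H-i)$. Splitting matchings according to the partner of row $i$,
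or of column $j$, gives
\begin{align*}
Z(H)&=\delta Z(H-i)+\sum_{j\in H}b_{ij}Z(H-i-j),\\
Z(H-i)&=\delta Z(H-i-j)+\sum_{k\in H-i}b_{kj}Z(H-i-j-k).
\end{align*}
Hence
\begin{equation}\label{eq:recursion}
R_i(H)=\delta+\sum_{j\in H}\frac{b_{ij}}{\delta+\sum_{k\in H-i}b_{kj}/R_k(H-i-j)}.
\end{equation}
Note that the right side is non-decreasing in each $R_k$. Define $R^0_i(H)=\delta$, and let
$R^{d+1}_i(H)$ be the right side of (\ref{eq:recursion}) with $R^d_k$ in place of $R_k$.

\begin{lemma}\label{lemma:recursion}
For any non-negative weights $b_{ij}$ whose row sums are at most $1$,
\begin{itemize}
\item[(a)] $R_i(H-l)\le R_i(H)$ for every column $l$ of $H$;
\item[(b)] $R_i^d(H)\le R_i(H)\le\big(1+\delta^{-2}(1-\delta)^d\big)R_i^d(H)$ for every $d\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Deleting $l$ removes the term $j=l$ from (\ref{eq:recursion}). By induction on $|H|$ it does not
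increase any $R_k$ in the other terms.

(b) The case $d=0$ says that $\delta\le R_i(H)\le\delta+1/\delta$, which is clear from
(\ref{eq:recursion}). The lower bound passes from $d$ to $d+1$ by monotonicity. For the upper bound,
suppose that $R_k\le(1+\eta)R_k^d$ for all rows and subgraphs. Put
$S_j=\sum_{k\in H-i}b_{kj}/R^d_k(H-i-j)$ and $y_j=1/(\delta+S_j)$, so that
$R_i^{d+1}(H)=\delta+\sum_{j\in H}b_{ij}y_j$. Then
\[
\frac1{\delta+S_j/(1+\eta)}-y_j\ \le\ \eta S_jy_j^2\ =\ \eta y_j(1-\delta y_j)\ \le\
\eta(1-\delta)(\delta+y_j),
\]
where the last step is equivalent to $y_j^2-y_j+1\ge\delta$, and holds because $\delta\le3/4$. Multiply
by $b_{ij}$, sum over $j\in H$, and use $\sum_jb_{ij}\le1$. This gives
$R_i(H)-R_i^{d+1}(H)\le\eta(1-\delta)R_i^{d+1}(H)$, as required.
\end{proof}

\begin{lemma}\label{lemma:tight}
Let $A$ be a $0,1$ matrix with $\Perm(A)\ge1$, and let $D=2n^3/\delta$. There is $s\in\R^n$ with
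$\|s\|_2\le D$ and $F(s,\delta)\le\log\Perm(A)+4\delta n$.
\end{lemma}

\begin{proof}
Replace the zeros of $A$ by $\zeta=\delta/n!$. This can only increase $F$, and it increases
$\log\Perm(A)$ by at most $\delta$. So it suffices to prove the lemma for the new matrix, with $3\delta n$
in place of $4\delta n$.

Let $0<\gamma\le\delta$. We may shift $t$ so that $\max_jt_j=0$. Then $r_i(t)\ge\zeta$, and
(\ref{eq:crude}) gives
\[
F(t,\gamma)\ge n\log(\gamma^2\zeta)+\|t\|_1,\qquad F(0,\gamma)\le n\log(2n).
\]
Thus $\phi(\gamma)=\min_tF(t,\gamma)$ is attained. For $\gamma=\delta$ it is attained at a point $s$ with
$\|s\|_2\le\|s\|_1\le n\log(2n\cdot n!/\delta^3)\le D$.

Consider the random matching at a minimizer of $F(\cdot,\gamma)$. By Lemma~\ref{lemma:recursion}(a), it
contains the edge $(i,j)$ with probability
\[
b_{ij}\frac{Z(\G-i-j)}{Z(\G)}=\frac{b_{ij}\,q_j}{\gamma R_i(\G-j)}\ \ge\
\frac{b_{ij}\,q_j}{\gamma R_i(\G)}=\frac{p_ib_{ij}\,q_j}{\gamma^2}.
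\]
The gradient in $t$ vanishes, so $\sum_ip_ib_{ij}=q_j$ by (\ref{eq:gradient}). Summing over $i$ gives
$1\ge q_j^2/\gamma^2$, that is, $q_j\le\gamma$ for every $j$.

The tangent plane of $F$ at this point thus has slope $0$ in $t$ and slope at most $2n\gamma$ in
$\log\gamma$. By joint convexity, $\phi(\gamma/2)\ge\phi(\gamma)-2n\gamma\log2$. Adding these
inequalities for $\gamma=\delta,\delta/2,\delta/4,\ldots$ we get, for every $m$,
\[
F(s,\delta)=\phi(\delta)\le\phi(2^{-m}\delta)+4\delta n\log2\le F(0,2^{-m}\delta)+3\delta n.
\]
As $m\to\infty$ the right side tends to $\log\Perm(A)+3\delta n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:degree}]
If $\epsilon<1/n$, compute the permanent from its definition in time $n^{O(n)}$. Otherwise let
$\delta=1/\lceil12/\epsilon\rceil$, write $F(t)=F(t,\delta)$, and let $s$ and $D$ be as in
Lemma~\ref{lemma:tight}. Put $h=\delta/(18n)$ and $T=36D^2/\delta^2$. The algorithm is the following.
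\begin{quote}
Start at $t^0=0$. For $0\le m\le T$, compute a vector $g^m$ with
$\|g^m-\nabla F(t^m)\|_2\le\delta/(2D)$, and set $t^{m+1}=t^m-hg^m$. Estimate each of
$e^{F(t^0)},\ldots,e^{F(t^T)}$ within a factor $e^{\delta n}$, and output the smallest estimate $\hat Z$.
\end{quote}

\emph{Accuracy.} By (\ref{eq:gradient}) we have $\|\nabla F\|_1\le2n$. Together with convexity, this gives
\begin{equation}\label{eq:direction}
\|g^m\|_2\le3n,\qquad\text{and}\qquad
\langle g^m,t^m-s\rangle\ge F(t^m)-F(s)-\frac{\delta n}2\quad\text{if }\|t^m-s\|_2\le D.
\end{equation}
Suppose that $F(t^m)>F(s)+\delta n$ for all $m\le T$. Starting from $\|t^0-s\|_2\le D$, we obtain
inductively
\[
\|t^{m+1}-s\|_2^2\le\|t^m-s\|_2^2-h\delta n+9h^2n^2=\|t^m-s\|_2^2-\delta^2/36.
\]
Then $\|t^{T+1}-s\|_2^2<0$, which is impossible. So Lemmas~\ref{lemma:F} and~\ref{lemma:tight} give
\[
e^{-\delta n}\Perm(A)\le\hat Z\le e^{6\delta n}\Perm(A),
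\]
and $e^{6\delta}\le e^{\epsilon/2}\le1+\epsilon$.

\emph{Running time.} The numbers $1/\delta$, $D$ and $T$ are polynomially bounded in $n$. By
(\ref{eq:pq}), (\ref{eq:F}) and (\ref{eq:gradient}), a step needs only $Z(\G)$, the $2n$ numbers
$Z(\G-v)$, and the explicit quantities $e^{t_j},r_i,b_{ij}$, all within a relative error $\xi=n^{-O(1)}$.
Deleting the rows of $H$ one at a time writes $Z(H)$ as a power of $\delta$ times at most $n$ ratios
$R_i(\cdot)$. By Lemma~\ref{lemma:recursion}(b), we may replace each ratio by $R_i^d(\cdot)$ with
$d=O(\delta^{-1}\log n)$. This is an arithmetic formula of size
$\Delta^{O(d)}=n^{O(\epsilon^{-1}\log\Delta)}$.

The same bound holds for bit operations. Choose each $g^m$ on a fixed rational grid of inverse polynomial
spacing, so that the $t^m$ have polynomial magnitude and a common denominator. Round the $b_{ij}$ down to
rationals with relative error at most $\xi/n$. This keeps the row sums at most $1$ and changes each
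$Z(H)$ by a relative error at most $\xi$. Then evaluate the formulas exactly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:GK}]
For constant $\Delta$ and $\epsilon$ the algorithm above is polynomial. In general it takes time
$\exp(O(\epsilon^{-1}\log^2n))$ if $\epsilon\ge1/n$, and time $\exp(O(n\log n))$ if $\epsilon<1/n$. In
both cases this is at most $\exp(O(\sqrt{n/\epsilon}\,\log^2n))$, which gives (b). It also gives (a),
because the expansion of a set of $\lfloor n/2\rfloor$ rows forces $\alpha\le2$.
\end{proof}

\section{General graphs in polynomial time}\label{section:general}
The recursion was run to a depth proportional to $\log n$ only to make the gradient very accurate. We now
show that a depth independent of $n$ is enough.

\begin{proof}[Proof of Theorem~\ref{theorem:general}]
We keep the algorithm and change only the choice of $g^m$. Fix $t=t^m$, and put $K=1+\delta^{-2}$ and
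$\eta=\delta^3$. For a non-negative matrix $\rho$ with row sums $1$, let $g(\rho)_j=\sum_i\rho_{ij}-1$.
Define
\[
\pi_{ij}=\Pr\big((i,j)\in M\big)+p_ib_{ij}=\frac{b_{ij}(\delta+y_{ij})}{R_i(\G)},
\qquad\text{where}\quad y_{ij}=\frac{Z(\G-i-j)}{Z(\G-i)}\le\frac1\delta.
\]
The matrix $\pi$ has row sums $1$ and satisfies $\pi_{ij}\le Kb_{ij}$. By (\ref{eq:gradient}),
$\nabla F(t)=g(\pi)$.

Here $1/y_{ij}$ is the denominator of the $j$-th term of (\ref{eq:recursion}) for $H=\G$. So by
Lemma~\ref{lemma:recursion}(b), a depth $d=O(\delta^{-1}\log(1/\delta))$ gives all the numbers
$b_{ij}(\delta+y_{ij})$ within a relative error $\eta/3$. Normalizing the rows, we get a matrix $\hat\pi$
with row sums $1$ and $|\hat\pi_{ij}-\pi_{ij}|\le\eta\pi_{ij}$. The same depth gives $e^{F(t)}$ within a
factor $e^{\delta n}$.

Write $\hat\pi=(1-\eta)\pi+\eta\rho$. Then $\rho$ has row sums $1$ and $0\le\rho_{ij}\le2Kb_{ij}$. By
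Jensen's inequality,
\[
\log\frac{r_i(s)}{r_i(t)}=\log\sum_jb_{ij}e^{s_j-t_j}\ge\sum_j\rho_{ij}(s_j-t_j)-\log(2K).
\]
By (\ref{eq:crude}), the values of $\log Z(\G)$ at $s$ and at $t$ differ by at most $n\log K$. Therefore
\[
F(s)-F(t)\ge\langle g(\rho),s-t\rangle-n\log(2K^2).
\]
Convexity gives $F(s)-F(t)\ge\langle g(\pi),s-t\rangle$. Averaging the two inequalities with weights
$\eta$ and $1-\eta$, and using $\eta\log(2K^2)\le\delta/4$ for $\delta\le1/12$, we obtain
\[
F(s)-F(t)\ge\langle g(\hat\pi),s-t\rangle-\delta n/4.
\]
Also $\|g(\hat\pi)\|_1\le2n$. Hence any grid point $g^m$ within distance $\delta/(4D)$ of $g(\hat\pi)$
satisfies (\ref{eq:direction}), which is all that the accuracy argument used. The total time is
$n^{O(1)}\Delta^{O(d)}$. The exact computation for $\epsilon<1/n$ is also within the stated bound.
\end{proof}

\section{Conclusions}\label{section:conclusions}
We derived both theorems of \cite{GK} from the unconstrained minimization of one smooth convex function.
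The $0,1$ assumption enters only in Lemma~\ref{lemma:tight}. For non-negative integer entries at most $W$,
take $\zeta=\delta/(n!\,W^n)$ there and $D=\lceil n\log(2nW/(\delta^2\zeta))\rceil$. The proof of
Theorem~\ref{theorem:general} then applies with an extra factor polynomial in $\log(2W)$ in the running
time.

Two questions are left open by this argument. The first is the dependence on $\epsilon$: the error of the
upper bound is proportional to $\delta$, while the depth of the recursion is at least proportional to
$1/\delta$. A fully polynomial scheme would need a different way to estimate $Z$. The second is whether a
similar normalization exists for perfect matchings in non-bipartite graphs, where neither the definition
of $F$ nor Lemma~\ref{lemma:recursion}(a) carries over directly.

\end{document}
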